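# On the necessity of diquark condensation in two-color QCD

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider SU(2) color QCD with an even number of massless flavors, at zero temperature and arbitrary baryon chemical potential $\mu$. First we combine positivity of the measure with the index theorem to bound the scalar diquark correlator from *below*: its second moment diverges at long distances, for any $\mu$ and any coupling. Then we show that an effective Lagrangian of Goldstone bosons can obey this bound only if the bilinear diquark condensate is nonzero. This excludes gapped phases, and all Goldstone phases, homogeneous or crystalline, whose order is carried by multiquark operators alone. A normal Fermi liquid is also excluded, unless it is finely tuned. In any Goldstone phase the unbroken group is ${\rm Sp}(N_f)\times{\rm Sp}(N_f)$, and the multiplets of mass $0$ and $2\mu$ known at small $\mu$ persist.

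## 1 Introduction

Two-color QCD is one of the few gauge theories in which dense matter can be studied from first principles. Its Euclidean measure stays positive at finite $\mu$, and its diquarks are color singlets. A diquark condensate follows from the chiral Lagrangian at small $\mu$ [1,2] and from weak coupling at very large $\mu$ [3]. It is also seen in simulations with massive quarks [4]. At intermediate density, analytic knowledge rests on a few exact constraints.

Kogut, Stephanov and Toublan [1] showed that the scalar diquark correlator majorizes the connected correlators of other quark bilinears (see also [5]). They concluded that condensation, if there is any, takes place in this channel. At small $\mu$ they also found pseudo-Goldstone bosons of mass $2\mu$. This mass was later shown to receive no corrections in the condensed phase [6].

The inequality of [1] does not show that anything condenses, and it says nothing about multiquark order parameters. Anomaly matching holds at finite density [7], but it allows several patterns of breaking [8]. Chiral symmetry breaking without a bilinear condensate has been excluded in QCD at zero density [9], and its simplest version at finite density by a discrete anomaly [10]. The argument of [9] needs a Goldstone pole in a flavor-nonsinglet current, so it does not apply to the breaking of baryon number.

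In this letter we derive the missing lower bound and work out its consequences. The Euclidean quark Lagrangian is

$$
{\cal L}=\sum_{i=1}^{N_f}\bar\psi_i\,(\gamma_\nu D_\nu+\mu\gamma_0)\,\psi_i ,\tag{1}
$$

with $N_f$ even. For $\mu>0$ its continuous flavor symmetry is ${\cal G}={\rm SU}(N_f)_L\times{\rm SU}(N_f)_R\times{\rm U}(1)_B$. We shall show the following.

1. The scalar diquark correlator $G(z)$ obeys $\int_{|z|>r}d^4z\,z^2G(z)=\infty$ for every $r$ and every $\mu$. No assumption about the phase is needed.
2. If the only gapless modes are Goldstone bosons, the bilinear scalar diquark condensate is nonzero. We call such a phase a Goldstone phase. We assume nothing about its pattern of breaking or its order parameters.
3. In a Goldstone phase, away from first order transitions, ${\cal G}$ breaks to ${\rm Sp}(N_f)\times{\rm Sp}(N_f)$, whatever the value of $\mu$.

All color singlets of this theory are bosons, so a Goldstone phase is what one expects under confinement, away from critical points. It is nevertheless an assumption in statements 2 and 3.

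Sections 2–4 hold for any even $N_f$ but use only two of the flavors, and the reader may keep $N_f=2$ in mind.

## 2 QCD inequalities

We work on a four-torus of side $L$, so that $L\to\infty$ is also the zero temperature limit. As in [11,12], we keep the quarks in the continuum and cut off the gluons. We take the gauge fields to be smooth, with $\|F_{\nu\lambda}\|\le\Lambda^2$ in operator norm. The cutoff $\Lambda$ is arbitrarily large but independent of $L$. The regulated weight is nonnegative and invariant under translations and parity. Its detailed form plays no role.

A left-handed quark $q$ has the Lagrangian $q^\dagger Wq$, where

$$
W=\Gamma_\nu D_\nu+\mu,\qquad \Gamma_\nu=(1,i\sigma_k).\tag{2}
$$

For a real vector $v$, the matrix $\Gamma\cdot v$ is $|v|$ times a unitary matrix. Let $\epsilon=\sigma_2T_2$ be the product of the second Pauli matrices of spin and color. Pseudoreality gives $\epsilon W\epsilon=W^*$ for real $\mu$. This makes the quark determinant real, and its even powers nonnegative. The propagator $S=W^{-1}$ obeys the same relation.

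The left-handed scalar diquark is $\Phi=q_1^T\epsilon q_2$. Integrating out the quarks, one finds [1]

$$
G_L(z)\equiv\langle\Phi(x)\Phi^\dagger(x+z)\rangle=\big\langle\,\|S(x,x+z)\|^2\big\rangle\ \ge 0 ,\tag{3}
$$

where $\|S\|^2={\rm Tr}\,SS^\dagger$ over spin and color, and the subscript refers to the size of the torus. This correlator carries no axial charge, so only fields of zero topological charge contribute. For these, $W$ is invertible except on a set of measure zero. The right-handed diquark is related to $\Phi$ by parity. The relative phase of the two depends on the convention for the $\theta$ angle [5] and will not concern us.

We assume that the thermodynamic limit exists. By this we mean that $G_L\to G$, together with its integrals over bounded regions away from the origin, and that $\int_{|z|<r}d^4z\,|z|^4G_L$ stays bounded. The singularity at the origin is $|z|^{-6}$, so the last integral converges.

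For the nonsinglet currents $J_\nu=q_1^\dagger\Gamma_\nu q_2$ and $\bar J_\nu=q_2^\dagger\Gamma_\nu q_1$, the Schwarz inequality gives, with no sum over $\nu$,

$$
|\langle J_\nu(0)\bar J_\nu(z)\rangle|\le\tfrac12\,[G(z)+G(-z)].\tag{4}
$$

This is the usual kind of QCD inequality [1,13]. By itself it would allow both sides to decay exponentially.

## 3 Index theorem and the lower bound

### 3.1 Auxiliary field

Vafa and Witten [11] bounded Dirac eigenvalues by introducing a weak background field with nonzero index. We borrow this device, but apply it to the spatial decay of the propagator.

Fix a gluon field for which $W$ is invertible. Let $a_\nu$ be a U(1) field whose only nonzero field strengths are the constants

$$
f_{01}=\pm f_{23}=f,\qquad f=2\pi N/L^2\le\Lambda^2,\tag{5}
$$

with $N$ a positive integer. This field is only a probe: it does not enter the weight of the gluon configurations.

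The operator $W+i\,\Gamma\cdot a$ has index $\pm2N^2$, where the 2 counts colors. The term $\mu$ contains no derivatives and does not change the index. We choose the sign in (5) so that the index is positive. Then there are $2N^2$ orthonormal solutions of

$$
(W+i\,\Gamma\cdot a)\,u_s=0 .\tag{6}
$$

Their density $\rho(x)=\sum_s|u_s(x)|^2$ has a mean value which does not depend on the gluon field:

$$
\frac1{L^4}\int d^4x\,\rho(x)=\frac{f^2}{2\pi^2}.\tag{7}
$$

We also need to know that $\rho$ is bounded. Let $u$ be any normalized solution of (6), and put ${\cal D}=D+ia$. Applying $\Gamma^\dagger\cdot{\cal D}$ to (6) gives

$$
{\cal D}^2u+{\cal F}u=-\mu\,\Gamma^\dagger\!\cdot{\cal D}u,\qquad
{\cal F}=\sum_{\nu<\lambda}\Gamma_\nu^\dagger\Gamma_\lambda[{\cal D}_\nu,{\cal D}_\lambda].
$$

The operator norm of ${\cal F}$ is at most $8\Lambda^2$, and $|\Gamma^\dagger\cdot{\cal D}u|\le2|{\cal D}u|$. Hence

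$$
\tfrac12\partial^2|u|^2=|{\cal D}u|^2+{\rm Re}\,u^\dagger{\cal D}^2u\ \ge\ -(8\Lambda^2+\mu^2)|u|^2 .\tag{8}
$$

Put $\kappa=16\Lambda^2+2\mu^2$. By (8), $e^{\kappa\tau}e^{\tau\partial^2}|u|^2$ is nondecreasing in $\tau$. Taking $\tau=1/\kappa$, we bound $|u(x)|^2$ by $e$ times the maximum of the heat kernel. For large $L$ this is less than $\kappa^2/4$.

For each of the four spin-color components $\alpha$, the sum $\sum_s|u_{s\alpha}(x)|^2$ is the maximum of $|u_\alpha(x)|^2$ over normalized combinations of the $u_s$. Therefore

$$
\rho(x)\le\rho_0\equiv\kappa^2 ,\tag{9}
$$

uniformly in $L$, $f$ and the gluon field.

### 3.2 Integral identity

We now express the zero modes through the propagator $S$ of the theory *without* the auxiliary field. Fix a point $x$ and radii $r<R<L/4$. In the ball $|z|\le2R$ around $x$ we use the gauge

$$
a_\lambda=\tfrac12z_\nu f_{\nu\lambda},\qquad |a|=\tfrac12f|z| .
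$$

Passing to this gauge multiplies all the $u_s$ by one common phase function.

Let $\chi(z)$ be a smooth function with values in $[0,1]$ and $|\partial\chi|\le2/R$. It equals 1 for $|z|\le R$ and vanishes for $|z|\ge2R$. Then $\chi u_s$ is an ordinary quark wave function on the torus, and (6) gives $W(\chi u_s)=\Gamma\cdot(\partial\chi-i\chi a)\,u_s$. Inverting $W$,

$$
u_s(x)=\int d^4z\;S(x,x+z)\;\Gamma\cdot(\partial\chi-i\chi a)\;u_s(x+z).\tag{10}
$$

We split the right side into three parts: the $a$ term with $|z|<r$, the $a$ term with $|z|>r$, and the $\partial\chi$ term.

For the last two parts we use Bessel's inequality, $\sum_s|\int Ku_s|^2\le\int\|K\|^2$. For the first part, the Schwarz inequality bounds the sum over $s$ of the squared moduli by

$$
P(x)=\frac{f^2}{4}\,Y(x)\int_{|z|<r}\frac{d^4z}{z^2}\,\rho(x+z),\qquad
Y(x)=\int_{|z|<r}d^4z\,|z|^4\,\|S(x,x+z)\|^2 .\tag{11}
$$

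The triangle inequality then yields

$$
\sqrt{\rho(x)}\le\sqrt{\min(P,\rho_0)}
+\frac f2\Big[\int_{r<|z|<2R}\!d^4z\,z^2\|S\|^2\Big]^{1/2}
+\frac2R\Big[\int_{R<|z|<2R}\!d^4z\,\|S\|^2\Big]^{1/2}.\tag{12}
$$

Here (9) allowed us to replace $P$ by $\min(P,\rho_0)$. This inequality holds configuration by configuration.

### 3.3 Averaging

Take the root mean square of (12) over $x$ and over the gluon fields. This is the step which needs a positive measure. Using (3) and (7),

$$
\frac{f}{\sqrt2\,\pi}\le\langle\min(P,\rho_0)\rangle^{1/2}
+\frac f2\Big[\int_{r<|z|<2R}\!d^4z\,z^2G_L\Big]^{1/2}
+\frac2R\Big[\int_{R<|z|<2R}\!d^4z\,G_L\Big]^{1/2}.\tag{13}
$$

The first term needs care, because $Y$ is large on rare fields for which $W$ is nearly singular. The integral of $\rho$ in (11) has mean $r^2f^2/2$ and never exceeds $\pi^2r^2\rho_0$. We use the first fact where $Y$ is below a threshold $Y_0$, and the second elsewhere:

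$$
\frac{\langle\min(P,\rho_0)\rangle}{f^2}\le\frac{Y_0r^2f^2}{8}
+\rho_0\Big\langle{\bf 1}_{Y\ge Y_0}\,\min\Big(\frac{\pi^2r^2Y}{4},\frac1{f^2}\Big)\Big\rangle .\tag{14}
$$

The distribution of $Y$ does not involve the auxiliary field, and its mean $\int_{|z|<r}d^4z\,|z|^4G_L$ is bounded. Along some sequence $L\to\infty$ it therefore converges to a distribution with finite mean. Along this sequence we choose $N$ so that $f$ tends to any prescribed value in $(0,\Lambda^2)$.

The last term of (14) is the average of a bounded, upper semicontinuous function of $Y$. Its upper limit is thus at most

$$
\delta(Y_0)=\tfrac14\pi^2r^2\rho_0\,\langle Y\,{\bf 1}_{Y\ge Y_0}\rangle_{L=\infty}.
$$

This quantity is independent of $f$ and vanishes as $Y_0\to\infty$.

Now suppose that $m_2(r)=\int_{|z|>r}d^4z\,z^2G(z)$ is finite. In the limit $L\to\infty$, inequality (13) gives

$$
\frac1{\sqrt2\,\pi}\le\Big[\frac{Y_0r^2f^2}{8}+\delta(Y_0)\Big]^{1/2}+\frac12\sqrt{m_2(r)}+\frac{2}{fR^2}\sqrt{m_2(R)} .\tag{15}
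$$

Let $R\to\infty$, then $f\to0$, then $Y_0\to\infty$. We obtain $m_2(r)\ge2/\pi^2$ for *every* $r$. But the tail of a convergent integral tends to zero. The supposition was therefore false:

$$
\boxed{\ \int_{|z|>r}d^4z\;z^2\,G(z)=\infty\qquad\text{for all } r \text{ and all } \mu.\ }\tag{16}
$$

In particular, $G$ cannot fall off exponentially, or as $|z|^{-6-\eta}$ with $\eta>0$. The scalar diquark channel, known from [1] to be the lightest, is always gapless.

The exponent cannot be improved in this generality. Free quarks at $\mu=0$ give $G=1/(\pi^4|z|^6)$, for which (16) diverges only logarithmically. A similar phenomenon is known in band theory, where a nonzero Chern number forces Wannier functions to have infinite second moment [14].

## 4 Effective Lagrangian

### 4.1 Positivity in momentum space

To compare (16) with a low energy theory, let $\hat G(k)$ be the Fourier transform of $G$ restricted to $|z|>r$. The omitted region contributes only a smooth function of $k$. Since $G\ge0$, two simple facts hold.

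**(a)** *If $\hat G$ is bounded near $k=0$, then $\int_{|z|>r}G$ is finite, and so $\hat G$ is continuous.*

Take a rapidly decreasing $\varphi\ge0$ with $\varphi(0)=1$, whose Fourier transform has compact support. Then $\int_{|z|>r} G(z)\varphi(z/R)$ stays bounded as $R\to\infty$, and Fatou's lemma gives the claim.

**(b)** *If in addition $2\hat G(0)-\hat G(k)-\hat G(-k)=O(k^2)$, then $m_2(r)$ is finite.*

This combination equals $2\int_{|z|>r} G(z)(1-\cos k\cdot z)$. Divide by $k^2$, let $k\to0$ along each axis, and use Fatou's lemma again.

### 4.2 Goldstone phases

By a Goldstone phase we mean one with the following properties.

- Each ground state is homogeneous or is a crystal.
- Its only gapless modes are Goldstone bosons of ${\cal G}$ and, in a crystal, ordinary acoustic phonons.
- These modes are described by the usual local derivative expansion, with a positive definite two-derivative energy.

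The set of gapless modes may be empty, and the gapped sector is arbitrary. As usual, the limit $L\to\infty$ yields a ${\cal G}$-invariant average over ground states.

The fields $\pi^a$ are coordinates on the family of ground states generated by ${\cal G}$ and by translations. At long wavelengths the diquark operator has the expansion

$$
\Phi=\Sigma(\pi)+c^\nu_a(\pi)\,\partial_\nu\pi^a+(\text{two or more derivatives}).\tag{17}
$$

Here $\Sigma(\pi)$ is the volume average of $\langle\Phi\rangle$ in the ground state labeled by $\pi$. We suppose that $\Sigma$ vanishes in all ground states, and derive a contradiction.

By clustering, the mean of $G$ over a large ball then tends to zero. By (4), so does the mean of the current correlator. Hence the volume average of $\langle J_\nu\rangle$ vanishes in the ground states. Invariance of the average under ${\cal G}$ and parity extends this to all nonsinglet currents.

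These expectation values are the coefficients of the one-derivative terms in the effective Lagrangian [15]. The term associated with baryon density is a total derivative. We are left with

$$
{\cal L}_{\rm eff}=\tfrac12\,g^{\nu\lambda}_{ab}(\pi)\,\partial_\nu\pi^a\partial_\lambda\pi^b+\dots ,\tag{18}
$$

so all propagators scale as $1/k^2$.

Standard power counting [16] now applies. Consider a diagram for $\hat G(k)$ with $\ell$ loops, $d_1$ and $d_2$ derivatives at the two diquark insertions, and $d_v\ge2$ derivatives at the other vertices. It scales as $k^\Delta$, where

$$
\Delta=d_1+d_2-2+2\ell+\sum_v(d_v-2).\tag{19}
$$

Logarithms of $k$ occur only for $\ell\ge1$. Contact terms and gapped states add a smooth function of $k$.

### 4.3 Linear term

The one-derivative term in (17) is the dangerous one. It contains pieces of the form $\pi\,\partial\pi$, whose loop falls as $|z|^{-6}$ and could satisfy (16). We show that positivity removes this term altogether.

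Since $\Sigma=0$, we have $d_1,d_2\ge1$ and $\Delta\ge0$. The only diagram with $\Delta=0$ is the exchange of one boson between two one-derivative insertions. Call it $h(k)$. It is bounded and homogeneous of degree zero.

Thus $\hat G$ is bounded near $k=0$, and by (a) it is continuous. A homogeneous function of degree zero is continuous at the origin only if it is constant. So the average of $h$ over ground states is constant.

In each ground state, with $k=(\omega,{\bf p})$, the spectral representation gives

$$
h(0,{\bf p})-h(\infty,{\bf p})=\sum_\alpha\left[\frac{w_\alpha({\bf p})}{E_\alpha({\bf p})}+\frac{w'_\alpha(-{\bf p})}{E_\alpha(-{\bf p})}\right].\tag{20}
$$

The sum runs over the branches of gapless bosons, with energies $E_\alpha>0$. The weights $w_\alpha$ and $w'_\alpha$ are the squared amplitudes for $c^\nu_a\partial_\nu\pi^a$ to absorb and to emit one boson.

The left side of (20) averages to zero, and every term on the right is nonnegative. Hence all the amplitudes vanish. This means that $c^\nu_a\partial_\nu\pi^a$ is zero on every solution of the linearized field equations. These equations are of second order, so $\partial_\nu\pi^a$ can be prescribed freely at a point. It follows that $c^\nu_a=0$ in that ground state.

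Every value of $\pi$ labels a ground state, and the invariant average covers all of them. Therefore

$$
c^\nu_a(\pi)\equiv0 ,\tag{21}
$$

which removes the terms $\pi\,\partial\pi$ as well.

### 4.4 Condensate

Now $d_1,d_2\ge2$, and (19) gives $\Delta\ge2$. Equality holds only for a tree diagram, which has no logarithm. So $\hat G(k)$ is a smooth function plus $O(k^2)$. By (b), the second moment of $G$ is finite, in contradiction with (16). We conclude:

$$
\boxed{\ \text{every Goldstone phase has a ground state with } \Sigma\neq0 .\ }\tag{22}
$$

Baryon number is therefore spontaneously broken, and the bilinear is an order parameter for this breaking. In particular, the following are impossible:

- a gapped phase, with or without topological order;
- a Goldstone phase in which only clusters of four or more quarks condense;
- a crystal with no uniform diquark condensate.

We did not assume that a condensate allowed by symmetry is nonzero. Within a Goldstone phase, (22) excludes even an accidental zero at an isolated value of $\mu$.

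### 4.5 Fermi surfaces

The most familiar alternative to a Goldstone phase at finite density is a normal Fermi liquid. Let $\Pi(\omega,{\bf p})$ be the Fourier transform of the $J_0$ correlator. Charge conservation gives $\Pi(\omega,{\bf 0})=0$, while $\Pi(0,{\bf p}\to0)$ is the flavor susceptibility. If $\hat G$ is bounded near $k=0$, then (a) and (4) make $\Pi$ continuous, and the susceptibility vanishes. A nonzero flavor susceptibility thus forces $\hat G$ to be unbounded.

Consider an isotropic Landau liquid with short-range interactions and no broken symmetry. Anomaly matching requires some of its quasiparticles to carry flavor [7], so its flavor susceptibility is positive. Summing the Cooper logarithms [17] gives

$$
\hat G(k)=v^\dagger\,\frac{\xi}{1+\xi V}\,v+O(1),\qquad \xi=\ln\frac{\Lambda}{|k|}.\tag{23}
$$

Here $V$ is the matrix of couplings among the finitely many pair channels with the quantum numbers of $\Phi$, and $v$ gives their overlaps with $\Phi$.

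For $V>0$ this expression is bounded, which we have just excluded. So $V$ has a negative or a zero eigenvalue. In the first case the liquid is unstable to pairing in the scalar diquark channel. The second case requires fine tuning, as for free quarks.

## 5 Generic even $N_f$

We now determine the full pattern of breaking in a Goldstone phase. We stay away from first order transitions, so that all ground states are related by symmetries.

### 5.1 Vacuum alignment

Result (22) shows that the symmetry must break. To show that it cannot break too far, we adapt the argument of Vafa and Witten [12].

Group the flavors in pairs and add a source $-j(\Phi+\Phi^\dagger)$, $j>0$, for each pair. Do the same for the right-handed quarks, with the phase which keeps the weight positive in all topological sectors [5]. The source preserves $K={\rm Sp}(N_f)_L\times{\rm Sp}(N_f)_R$. In the variables $(q_1,\epsilon q_2^*)$ the quark operator of one pair is

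$$
\begin{pmatrix} j&-W^\dagger\\ W& j\end{pmatrix},\tag{24}
$$

which is $j$ plus an antihermitian operator.

Conjugate (24) by $e^{\phi(x)}$, with $\phi$ real and $|\partial\phi|\le j/2$. This adds a term of norm at most $j/2$, so the inverse still has norm at most $2/j$. The propagator between two regions at distance $d$ is therefore bounded in norm by $(2/j)\,e^{-jd/2}$, for every gluon field.

Let $O$ be a smeared local operator, with any number of quarks, in a nontrivial irreducible representation of $K$. Its self-contractions sum to zero in each gluon field. Every remaining term in $\langle O(0)O^\dagger(z)\rangle$ contains a propagator joining the two operators. The correlator thus decays exponentially, and $O$ has no long-range order.

In a Goldstone phase a small source only selects among the ground states. We conclude that one of them is invariant under $K$.

In that state the left and right condensates, as flavor matrices, are $\sigma_LI$ and $\sigma_RI$, where $I$ is the symplectic form. By (22) they are not both zero; say $\sigma_L\ne0$. An unbroken generator must preserve the Pfaffian of $\sigma_LI$, so it has no baryon charge component. Its left-handed part must preserve $I$, so it lies in ${\rm Sp}(N_f)_L$.

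If parity is unbroken, then $|\sigma_R|=|\sigma_L|$ and the same holds on the right. Otherwise the right-handed factor could only be enlarged to all of ${\rm SU}(N_f)_R$, since ${\rm Sp}(N_f)$ is a maximal connected subgroup. For $N_f=2$ the two groups coincide. For $N_f>2$, an unbroken ${\rm SU}(N_f)_R$ has a cubic anomaly which Goldstone bosons cannot match [7]. In all cases, up to discrete factors,

$$
{\rm SU}(N_f)_L\times{\rm SU}(N_f)_R\times{\rm U}(1)_B\ \longrightarrow\ {\rm Sp}(N_f)_L\times{\rm Sp}(N_f)_R .\tag{25}
$$

### 5.2 Mass spectrum

The pattern (25) gives $N_f^2-N_f-1$ Goldstone bosons, in addition to any phonons. All of them have linear dispersion, because $K$ forbids nonsinglet charge densities.

Once the condensate is known to be nonzero, the massive multiplet follows by the argument of [6], which we recall. Let $\tilde q=\epsilon q_R^*$ be the conjugate quarks of [1]. The $N_f^2$ charges $Q_{il}=\int d^3x\,\tilde q_i^\dagger q_l$ commute with the Hamiltonian $H$ and lower the quark number $B$ by two. Hence

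$$
[H-\mu B,\,Q_{il}]=2\mu\,Q_{il},\qquad Q_{il}^\dagger|0\rangle=0 .\tag{26}
$$

The squared norm of $Q_{il}|0\rangle$ per unit volume is $n/N_f$, where $n$ is the quark number density. The meson field $M=\tilde q_i^T\epsilon q_2$ obeys $[M,Q_{i1}]=\Phi$. Its zero-momentum correlator therefore contains the term

$$
\frac{N_f\,|\sigma_L|^2}{n}\;e^{-2\mu t}.\tag{27}
$$

By (22) this term does not vanish. In any Goldstone phase, at any density, the $N_f^2$ modes of energy $2\mu$ exist and couple to the sigma and pion fields.

## 6 Conclusions

We have supplemented the QCD inequalities of two-color QCD with a bound in the opposite direction. At every chemical potential and every coupling, the scalar diquark correlator has an infinite second moment at long distances. Since this correlator is also positive, Goldstone bosons can reproduce the bound only if the diquark condenses. The symmetry pattern and the multiplets found in [1] at small $\mu$ then follow at all densities.

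The origin of the bound is simple. A weak field with nonzero ${\bf E}\cdot{\bf B}$ must produce zero modes of a massless quark, at a density fixed by the index theorem. A quark senses that field only through the flux in the region it explores. If its propagator decayed too fast, the field would be too small a perturbation to produce them.

The same steps apply to two-flavor QCD with any number of colors at finite isospin chemical potential [18]. There the operator for the right-handed $d$ quark is $-W^\dagger$, so (3) is the correlator of $d_R^\dagger u_L$. Only the constants in Section 3 change. The continuous symmetry is abelian, so (18) holds directly. In the chiral limit, every Goldstone phase of that theory has a charged pion condensate.

Our results have limits. They require massless quarks and zero temperature. They hold at every finite cutoff, but give no estimate of the size of the condensate. We have not proved condensation unconditionally: phases with other gapless modes, such as a non-Fermi liquid or fermions with point nodes, are constrained by (16) but are not excluded by it.
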